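\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}{\overline{H}}
\DeclareMathOperator{\Trop}{Trop}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem*{TheoremHyp}{Theorem~\ref{Hyperplanes}}
\theoremstyle{definition}
\newtheorem{ex}[Theorem]{Example}

\title{Lifting Generic Tropical Curves in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We decide which generic tropical curves come from algebraic curves, in every genus and every ambient dimension $n\geq 3$. The answer depends only on the underlying graph. A generic trivalent tropical curve spanning $\RR^n$ is realizable if and only if every nonempty set of bounded edges with first Betti number $b$ has more than $nb$ elements. The same count characterizes the graphs which carry a non-superabundant tropical curve, and every such graph occurs as a smooth embedded tropicalization. The proofs combine the rigidity theory of frameworks with periods of degenerating Riemann surfaces.
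\end{abstract}

\maketitle
\tableofcontents

A curve in an $n$-dimensional torus over a valued field tropicalizes to a balanced graph in $\RR^n$. The realizability problem asks which balanced graphs of genus $g$ arise in this way from curves of genus $g$. There is no obstruction in genus zero \cite{NS, Sp}, nor for immersed trivalent graphs in the plane \cite{Mi1}. More generally there is none if the graph is \textbf{ordinary}, meaning that its $g$ cycles impose $ng$ independent conditions on its edge lengths; see \cite{Mi2, Ty, CFPU, La}. The remaining graphs are called \textbf{superabundant}.

In genus one, superabundance means that the cycle lies in a hyperplane. Speyer \cite{Sp} found the coincidence of edge lengths, well-spacedness, which then governs lifting. His analysis was completed by Ranganathan, Santos-Parker and Wise \cite{RSW} and by Cela and Koyama \cite{CK}. In higher genus there are necessary conditions \cite{Ka}, a description of the obstruction space \cite{Ni}, and lifting theorems for special configurations \cite{JR, LNR}. But superabundance itself has not been understood there. Koyama \cite{Ko} found new kinds of it in genus three and four, and expects new kinds in every genus.

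We solve the problem for generic trivalent curves. Call a graph \textbf{$n$-sparse} if every nonempty set $H$ of bounded edges has more than $n\, b_1(H)$ elements. Our main result is that, for $n\geq 3$, a generic trivalent tropical curve spanning $\RR^n$ is realizable exactly when its graph is $n$-sparse. This can be tested in polynomial time. In $\RR^3$ it says that the genus one condition, that no cycle be planar, is generically necessary and sufficient in every genus. From $\RR^4$ on, it is no longer enough to inspect one cycle at a time.

The substance of the paper is the proof that every $n$-sparse graph carries an ordinary curve. The count itself is familiar in rigidity theory. A theorem of Whiteley \cite{Wh} says that it characterizes the graphs whose edge directions are independent constraints when the \emph{vertices} are placed generically in $\RR^n$. The vertices of a tropical curve are far from generic, since the three edges at each of them are coplanar. We show that this special position costs nothing. The situation resembles that of the molecular theorem of Katoh and Tanigawa \cite{KT}, though the proof is different. For $n\geq 4$ we borrow from Connelly \cite{Co} and Gortler, Healy and Thurston \cite{GHT} the idea of differentiating a generic stress. A different link between tropical curves and rigidity appears in \cite{BDM}.

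The word ``generic'' is a real restriction. On the exceptional locus, which contains Speyer's well spaced curves, we prove only a necessary condition. We work in residue characteristic zero, and we do not consider lifts whose genus exceeds that of the graph.

\section{Basic Tropical Background} \label{Background}

Let $\Gamma$ be a finite connected graph with first Betti number $g$, with $N\geq 3$ vertices of degree one, called \textbf{leaves}, and with all other vertices trivalent. The edges at the leaves are the \textbf{ends}. The other edges are \textbf{bounded}, and they form a set $E$ with $3g-3+N$ elements. Orient the ends outward and the bounded edges arbitrarily. We identify a set of edges $H$ with the subgraph it forms, and write $b(H)$ for its first Betti number.

A \textbf{flow} is a complex valued function on the edges which is balanced, meaning that inflow equals outflow, at every trivalent vertex. A \textbf{cycle} is a flow which vanishes on the ends. The cycles form a subspace $Z\subset\CC^E$ of dimension $g$. For $u,u'\in\CC^E$ we write $uu'$ for the coordinatewise product, and for subspaces $U,U'$ we write $UU'$ for the span of the products. For $\ell\in\CC^E$ put
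$$\langle u,u'\rangle_\ell=\sum_{e\in E}\ell_e u_e u'_e.$$

Let $v=(v^1,\dots,v^n)$ be an $n$-tuple of flows. We call $v_e\in\CC^n$ the \textbf{slope} of the edge $e$. A \textbf{stress} of $v$ is a solution $\ell\in\CC^E$ of the $ng$ linear equations
\begin{equation} \label{Closing}
\langle\gamma,v^i\rangle_\ell=0\qquad(\gamma\in Z,\ 1\leq i\leq n).
\end{equation}
A \textbf{motion} of $v$ is a linear relation among these equations, that is, an element $w\in Z^n$ with $\sum_i w^iv^i=0$. Thus
\begin{equation} \label{Index}
\dim\{\text{stresses}\}-\dim\{\text{motions}\}=|E|-ng.
\end{equation}

A \textbf{zero tension curve} in $\RR^n$ with graph $\Gamma$ is a pair $(\ell,v)$, where $v$ is an $n$-tuple of integer flows and $\ell\in\QQ_{>0}^E$ is a stress of $v$. It defines, up to translation, a map $\iota$ to $\RR^n$ which sends a bounded edge $e$ to a segment with displacement $\ell_ev_e$, and an end to a ray with the given slope. The curve is \textbf{ordinary} if $v$ has no nonzero motion, and \textbf{superabundant} otherwise. It is \textbf{smooth} if $\iota$ is injective and, at each trivalent vertex, two of the three slopes are part of a basis of $\ZZ^n$.

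Let $a_1,\dots,a_N$ be the slopes of the ends. They sum to zero. If $\langle\ ,\ \rangle_\ell$ is nondegenerate on $Z$, as it is for $\ell>0$, then there is exactly one $v$ with given end slopes $a$ that satisfies (\ref{Closing}). It is linear in $a$ and rational in $\ell$. So $(\ell,a)$ are free parameters for zero tension curves: any positive rational $\ell$ and any rational $a$ with $\sum a_j=0$ give a zero tension curve, once $a$ is multiplied by a suitable positive integer. A \textbf{test polynomial} is a nonzero polynomial function on this space of pairs $(\ell,a)$ which is homogeneous in $a$. A property holds for \textbf{generic} zero tension curves if it holds whenever some fixed test polynomial is nonzero.

Let $\KK$ be the field of complex Puiseux series in $t$. Let $X_0$ be the stable $N$-pointed curve with dual graph $\Gamma$ whose components are all rational. We call $(\ell,v)$ \textbf{realizable} if there are a smooth projective pointed curve $(\overline X,p_1,\dots,p_N)$ over $\KK$ and rational functions $f_1,\dots,f_n$ on it such that
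\begin{enumerate}
\item the stable model has special fiber $X_0$, and has local equation $xy=t^{\ell_e}$ at the node $e$;
\item the divisor of $f_i$ is $\sum_j a_j^i\,p_j$.
\end{enumerate}
In that case $\phi=(f_1,\dots,f_n)$ maps the punctured curve $X$ to $(\KK^*)^n$. By the slope formula \cite{BPR}, the induced map from the skeleton of $X$ onto $\Trop\phi(X)$ is a translate of $\iota$.

\section{Statement of Results} \label{Results}

Fix $n\geq 3$. For a set of edges $H$, define its \textbf{excess} by
$$\eps(H)=|H|-n\,b(H).$$
We say that $\Gamma$ is \textbf{$n$-sparse}, or just sparse, if $\eps(H)>0$ for every nonempty $H\subseteq E$.

\begin{Theorem} \label{Main}
Let $n\geq 3$ and suppose that $\Gamma$ has at least $n+1$ ends. If $\Gamma$ is $n$-sparse, then a generic zero tension curve in $\RR^n$ with graph $\Gamma$ is realizable. If $\Gamma$ is not $n$-sparse, then a generic such curve is not realizable.
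\end{Theorem}

The hypothesis on the ends only says that a generic curve spans $\RR^n$. Theorem~\ref{Main} is deduced from the next two results.

\begin{Theorem} \label{OrdinaryExists}
For $n\geq 3$ the following are equivalent.
\begin{enumerate}
\item The graph $\Gamma$ is $n$-sparse.
\item A generic zero tension curve in $\RR^n$ with graph $\Gamma$ is ordinary.
\item Some zero tension curve in $\RR^n$ with graph $\Gamma$ is ordinary.
\end{enumerate}
\end{Theorem}

\begin{Theorem} \label{Hyperplanes}
There is a finite set of rational hyperplanes in $\RR^E$, depending only on $\Gamma$, with the following property. If $(\ell,v)$ is superabundant and realizable, and the slopes of its ends span $\RR^n$, then $\ell$ lies on one of these hyperplanes.
\end{Theorem}

One might fear that generic curves must have large edge weights. They need not.

\begin{Theorem} \label{SmoothExists}
If $n\geq 3$ and $\Gamma$ is $n$-sparse, then there is a smooth, ordinary, realizable zero tension curve in $\RR^n$ with graph $\Gamma$.
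\end{Theorem}

Nor does genericity exclude the usual degrees. In the sparse case, our test polynomial sees a tree attached to the cycles of $\Gamma$ only through the sum of the slopes of its ends. Every lattice vector is a sum of ray generators of the fan of $\PP^n$, so the theorem applies to curves of large degree in $\PP^n$ which are transverse to the coordinate hyperplanes.

\section{Periods of Degenerating Curves} \label{Periods}

The functions in this section play the part of Tate's theta functions in \cite{Sp}. The material is classical \cite{Fay}, and Lang \cite{La} uses periods in a similar way to lift ordinary curves.

Let $X_q$ be the universal deformation of $X_0$, over a small polydisc $\Delta\subset\CC^E$. Near the node $e$ it is given by $xy=q_e$, with $x$ a coordinate on the tail side of $e$. Let $\Delta^*$ be the set where every $q_e\neq 0$. Let $\alpha_e$ be a circle $|x|=\text{const}$ if $e$ is bounded, and a circle about the marked point if $e$ is an end. For each flow $z$ there is a unique section $\eta_z$ of $\omega_{X_q}(\sum p_j)$ with $\int_{\alpha_e}\eta_z=2\pi\sqrt{-1}\,z_e$ for all $e$, and it is holomorphic in $q$. Indeed, these periods identify sections with flows at $q=0$, and therefore nearby.

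Let $z$ be an integer flow, $\gamma$ an integer cycle and $q\in\Delta^*$. Lift $\gamma$ to a homology class on the punctured curve $X_q$. The lift is unique up to integer combinations of the $\alpha_e$, so
$$\Pi(\gamma,z)=\exp\int_\gamma\eta_z$$
is a well defined function on $\Delta^*$, multiplicative in $\gamma$ and in $z$. The form $\eta_z$ is the logarithmic derivative of a rational function on $X_q$ exactly when $\Pi(\gamma,z)=1$ for all $\gamma$.

In the neck $e$ we have $\eta_z=(z_e+A(x,q)+A'(y,q))\,dx/x$, with $A$ and $A'$ holomorphic and $A(0,q)=A'(0,q)=0$. So crossing this neck contributes $z_e\log q_e$ plus a holomorphic function on $\Delta$. It follows that
\begin{equation} \label{Expansion}
\Pi(\gamma,z)=c(\gamma,z)\,\exp\big(\Phi_{\gamma,z}(q)\big)\prod_{e\in E}q_e^{\gamma_ez_e},
\end{equation}
where $c(\gamma,z)\in\CC^*$, and $\Phi_{\gamma,z}$ is holomorphic on $\Delta$, vanishes at $0$ and is bilinear in $(\gamma,z)$.

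An \textbf{arc of order $\ell$} is a germ $q_e=t^{\ell_e}\lambda_e$, where the $\lambda_e$ are convergent power series in some $t^{1/r}$ with nonzero constant terms.

\begin{prop} \label{ArcCriterion}
A zero tension curve $(\ell,v)$ is realizable if and only if there is an arc of order $\ell$ along which $\Pi(\gamma,v^i)=1$ for all $\gamma$ and $i$.
\end{prop}

\begin{proof}
The pointed curves on which the $n$ divisors $\sum_j a^i_jp_j$ are principal form a closed algebraic locus in $\mathcal M_{g,N}$. A realization is a formal arc of order $\ell$ in the closure of this locus. By Artin approximation \cite{Ar}, such an arc exists if and only if a convergent one does. This proves sufficiency.

Conversely, along a convergent arc in the locus we have $d\log f_i=\eta_z$ for some integer flow $z$ which agrees with $v^i$ on the ends. Then $\Pi(\gamma,z)=1$, and taking orders in (\ref{Expansion}) gives $\langle\gamma,z\rangle_\ell=0$ for all $\gamma$. Hence $z=v^i$.
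\end{proof}

We recover the known lifting theorem in the form we need.

\begin{cor} \label{OrdinaryLifts}
Ordinary zero tension curves are realizable.
\end{cor}

\begin{proof}
Substitute $q_e=t^{\ell_e}\lambda_e$. By (\ref{Closing}), the equations become
$$c(\gamma,v^i)\exp\big(\Phi_{\gamma,v^i}(q)\big)\prod_e\lambda_e^{\gamma_ev^i_e}=1,$$
where $\gamma$ runs over a basis of the integer cycles. The monomials in $\lambda$ define a homomorphism $(\CC^*)^E\to(\CC^*)^{ng}$, which is a surjective submersion because $v$ has no nonzero motion. So there is a solution at $t=0$, and the implicit function theorem extends it to an arc.
\end{proof}

\section{Lemmas on Sparse Graphs} \label{Lemmas}

We first dispose of the easy implications in Theorem~\ref{OrdinaryExists}. That (2) implies (3) is clear. If $(\ell,v)$ is ordinary and $H\subseteq E$ is nonempty, then the cycles of $H$ give $n\,b(H)$ independent equations in $|H|$ unknowns, with the nonzero solution $\ell|_H$. So (3) implies (1). For the remaining implication, one example suffices.

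\begin{Lemma} \label{OneExample}
Suppose some $n$-tuple of complex flows has no nonzero motion, and has a stress $\ell$ for which $\langle\ ,\ \rangle_\ell$ is nondegenerate on $Z$. Then a generic zero tension curve with graph $\Gamma$ is ordinary.
\end{Lemma}

\begin{proof}
Some $ng\times ng$ minor of the system (\ref{Closing}) is then a nonzero rational function of $(\ell,a)$. Its numerator is the required test polynomial.
\end{proof}

The notions of excess and sparsity make sense for the edge set of any finite graph. A \textbf{cotree} is the complement of a spanning tree.

\begin{Lemma} \label{Dense}
A graph with $m$ vertices and at least $3(m-1)/2$ edges has excess at most $0$.
\end{Lemma}

\begin{proof}
If there are $k$ edges, the excess is at most $k-n(k-m+1)\leq(m-1)(3-n)/2$.
\end{proof}

\begin{Lemma} \label{Cotrees}
A connected graph is $n$-sparse if and only if, for each edge $e$, it has $n$ pairwise disjoint cotrees avoiding $e$.
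\end{Lemma}

\begin{proof}
A set $H$ meets each cotree in at least $b(H)$ edges, which proves sufficiency. Edmonds' theorem \cite{Ed} states that a matroid on a set $S$, with rank function $r$, has $n$ disjoint bases if and only if $|S\setminus T|\geq n(r(S)-r(T))$ for all $T\subseteq S$. Apply this to the cographic matroid, where $r(T)=b(E)-b(E\setminus T)$, restricted to $S=E\setminus\{e\}$. A sparse graph has no loops, so the bases are cotrees. The condition reads $|H|-1\geq n\,b(H)$ for all $H$ containing $e$.
\end{proof}

In particular, matroid partitioning tests sparsity in polynomial time.

Give every edge of $\Gamma$, including the ends, a positive real length $\ell_e$, and place the leaves at arbitrary points of $\RR^n$. There is a unique placement $\iota$ of the other vertices for which the slopes $v_e=(\iota(\mathrm{head}\,e)-\iota(\mathrm{tail}\,e))/\ell_e$ are balanced, namely the one minimizing the energy $\sum\ell_e|v_e|^2$. We call $\iota$ a \textbf{harmonic placement}. It depends rationally on the lengths and the positions of the leaves, and ``general'' refers to these parameters. The limiting argument in the next lemma is due to Linial, Lov\'asz and Wigderson \cite{LLW}.

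\begin{Lemma} \label{Skew}
If $\Gamma$ is $3$-sparse and $n\geq 3$, then in a general harmonic placement any two edges without a common vertex lie on skew lines.
\end{Lemma}

\begin{proof}
If a set of trivalent vertices induces a connected subgraph $H$, and $k$ edges leave it, then
\begin{equation} \label{CutCount}
|H|-3b(H)=k-3.
\end{equation}
So $k\geq 4$ as soon as the set has two vertices.

Let $e$ and $e'$ be the two edges. We claim that their four endpoints are joined to leaves by four disjoint paths. If not, Menger's theorem gives a set $T$ of at most three vertices meeting every path from these endpoints to a leaf. Subdivide $e$ and $e'$ at their midpoints, and let $W$ be the set of vertices reachable from a midpoint without meeting $T$. Let $W'$ consist of $W$ and those vertices of $T$ which receive at least two edges from $W$. Then $W'$ contains no leaf. At most three edges leave $W'$, since each vertex of $T$ accounts for at most one. On the other hand, a component of $W'$ with no trivalent vertex is left by two edges, one with a single trivalent vertex by three, and any other by at least four. So $W'$ is connected and has at most one trivalent vertex. Then $e$ and $e'$ share that vertex, a contradiction.

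Put the leaves of the four paths at affinely independent points, and let the lengths along the paths tend to $0$. The energy stays bounded, as we see by comparing with a placement that is constant on each path. So the four endpoints tend to the four leaves, and are eventually affinely independent.
\end{proof}

\section{Tropical Curves in Dimension Three} \label{DimThree}

In this section $n=3$, and we prove Theorem~\ref{OrdinaryExists} by removing one edge at a time. Let $\Gamma$ be sparse, so that all its circuits have length at least four. For an edge $f$ on a circuit, let $\Gamma_f$ be the graph of genus $g-1$ obtained by deleting $f$ and suppressing the two resulting vertices of degree two.

\begin{Lemma} \label{Removable}
If $\Gamma$ is sparse and $g\geq 1$, then some $\Gamma_f$ is sparse.
\end{Lemma}

\begin{proof}
Call $H\subseteq E$ \textbf{tight} if $\eps(H)=1$. The function $\eps$ is submodular, so if two tight sets share an edge, then their union and intersection are tight. Call a tight set with at least two edges a \textbf{block}. A block has no bridge, since deleting a bridge would leave a nonempty set of excess $0$.

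Suppose that $\Gamma_f$ is not sparse, and take a connected nonempty set of its bounded edges with excess at most $0$. Let $H$ be the corresponding subset of $E$. Each suppressed vertex on $H$ raises the excess by one, so there is at least one. If there were two, we would have $\eps(H\cup\{f\})\leq 2+1-3=0$. Hence $H$ is a block which omits $f$ and contains the other two edges at one endpoint of $f$. We say that $H$ obstructs $f$.

Suppose that every edge on a circuit is obstructed. Choose a minimal block $H_0$ and an edge $f\in H_0$, and let $H$ obstruct $f$. Then $H\cap H_0$ is a tight proper subset of $H_0$, so it is a single edge $f'$. Let $H'$ obstruct $f'$, at the endpoint $x$. In the same way, the two edges of $H'$ at $x$ can be named $f''$ and $h$ so that $H'\cap H_0=\{f''\}$. Now $H$ has at least two edges at $x$ and omits $f''$, so it contains $h$. Therefore $H\cup H'$ is tight, and so is $(H\cup H')\cap H_0=\{f',f''\}$. But this set has excess $2$.
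\end{proof}

\begin{proof}[Proof of Theorem~\ref{OrdinaryExists} for $n=3$]
We show by induction on $g$ that a general harmonic placement of a sparse graph has no nonzero motion. Lemma~\ref{OneExample} then applies. For $g=0$ there is nothing to prove. Otherwise choose $f$ as in Lemma~\ref{Removable}. Its endpoints $x$ and $y$ lie on edges $e_x$ and $e_y$ of $\Gamma_f$, and these have no common vertex because $\Gamma$ has no circuit of length at most three. Take a general harmonic placement $\iota$ of $\Gamma_f$, and put $x$ and $y$ at the midpoints of their edges.

Restore $f$ with a length tending to infinity. The resulting harmonic placements of $\Gamma$ converge to $\iota$. A motion is a vector valued cycle $w$ such that $w_e$ is perpendicular to the displacement along $e$ for each $e$. Having no nonzero motion is an open condition on the displacements, so it suffices to check it for the limit $\iota$.

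Balancing $w$ at $x$ shows that $w_f$ is perpendicular to $\iota(e_x)$. Likewise it is perpendicular to $\iota(e_y)$, and it is also perpendicular to $\iota(x)-\iota(y)$. These three directions span $\RR^3$ by Lemma~\ref{Skew}, so $w_f=0$. Then $w$ is a motion for $\Gamma_f$, and $w=0$ by induction.
\end{proof}

\section{Tropical Curves in Dimension Four and Higher} \label{DimFour}

Now let $n\geq 4$. Here we reverse the roles of lengths and slopes. We begin with general complex slopes, chosen without regard to any lengths, and show that they have no motion. We then show that, as the slopes vary, their stresses fill a dense subset of $\CC^E$. Both steps come from one estimate, Proposition~\ref{Key}.

The induction requires graphs of any valence. A \textbf{network} is a finite graph $G$ whose vertices are divided into \textbf{terminals} and \textbf{inner vertices}, so that at least three edges leave every nonempty set of inner vertices. In particular every component contains a terminal. A subgraph of a network is a network, if each vertex which loses an edge is made a terminal. The contraction of an edge gives a network, if the merged vertex is a terminal whenever one of the endpoints was.

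In this section $E$ is the edge set of $G$, the space $F\subseteq\CC^E$ consists of the functions balanced at all inner vertices, and $Z\subseteq F$ is the space of cycles. We write $Z(H)$ for the cycles supported on $H$. Stresses and motions of $v\in F^n$ are defined as before, and the right side of (\ref{Index}) is $\eps(E)$. For $\ell\in\CC^E$ set
$$K_\ell(G)=\{w\in Z:\ \langle w,F\rangle_\ell=0\}.$$
Equivalently, a cycle $w$ lies in $K_\ell(G)$ if there is a function $\varphi_w$ on the vertices, zero at the terminals, with $\ell_ew_e=\varphi_w(\mathrm{head}\,e)-\varphi_w(\mathrm{tail}\,e)$ for all $e$. This \textbf{potential} $\varphi_w$ is unique. Our first two lemmas say that $K_\ell(G)$ is small and that products are large.

\begin{Lemma} \label{Half}
If $G$ is a sparse network and all $\ell_e\neq 0$, then $2\dim K_\ell(G)\leq b(G)$.
\end{Lemma}

\begin{proof}
We use induction on $|E|$, ignoring isolated vertices. Every $w\in K_\ell(G)$ vanishes on an edge joining two terminals, so such an edge may be deleted. Likewise a bridge may be contracted, which preserves sparsity. So assume that $E\neq\emptyset$ and that neither kind of edge occurs.

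Let there be $m$ inner vertices and $\tau$ terminals. For an inner vertex $c$, let $d_c$ be its degree and $k_c$ the number of its edges which go to terminals. Then $2|E|=\sum(d_c+k_c)$ and $2\tau\leq\sum k_c$. Sparsity gives $|E|>4b(G)>4(|E|-m-\tau)$, and therefore
$$\sum_c(3d_c-k_c-8)<0.$$
So some $c$ has $d_c=3$ and $k_c\geq 2$. If $\varphi_w(c)=0$, then $w$ vanishes on two edges at $c$, hence on the third, and so $\varphi_w$ vanishes at all neighbors of $c$. Thus $\dim K_\ell(G)\leq 1+\dim K_\ell(G-c)$. Since there are no bridges, $b(G-c)=b(G)-2$.
\end{proof}

For a connected network with $\tau$ terminals, all of degree at least two, put $\sigma_x=\deg x-3$ at an inner vertex, $\sigma_x=\deg x-2$ at a terminal, and $\sigma=\sum\sigma_x$. Counting degrees gives $|E|=3b(G)-3+\tau-\sigma$, that is,
\begin{equation} \label{Terminals}
\tau-\sigma=(n-3)\,b(G)+3+\eps(E).
\end{equation}

\begin{Lemma} \label{Products}
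Let $H$ be a nonempty connected subgraph without loops of such a network. Let $K\subseteq L\subseteq\CC^H$ be subspaces with $K\subseteq Z$ and $L\subseteq F$, and suppose that the support of $K$ is all of $H$. Then
$$\dim KL\geq\dim K+\dim L-1-\sigma.$$
\end{Lemma}

\begin{proof}
We grow a connected set of edges $T$ from a single edge to $H$, and follow the dimensions of the restrictions of $K$, $L$ and $KL$ to $T$. At the start all three are $1$. At each step we choose a vertex $x$ of $T$ which has edges in $H\setminus T$, and add all those edges. Let $\kappa$, $\lambda$ and $\mu$ be the three increases in dimension. No vertex is chosen twice, so it suffices to prove that $\mu\geq\kappa+\lambda-\sigma_x$.

Multiply the elements of $L$ which vanish on $T$ by a nowhere vanishing element of $K$. This shows that $\mu\geq\lambda$, so we are done if $\kappa\leq\sigma_x$. Let $d=\deg x$. There are at most $d-1$ new edges, so balancing gives $\kappa\leq d-2$. The only remaining case is that $x$ is inner and $\kappa=d-2$. Then $x$ has one old edge $e_0$ and $d-1$ new edges, which we orient away from $x$. The elements of $K$ which vanish on $T$ take all values with sum zero on the new edges. Also $\lambda=d-2$, so we must show that $\mu=d-1$.

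If $\mu<d-1$, some nonzero vector $\delta$, indexed by the new edges, annihilates all elements of $KL$ which vanish on $T$. Then for each $w\in K$ the number $\delta_ew_e$ is the same for all new edges $e$. Choose $w$ to be zero on $T$ and nonzero on each new edge. We find that every $\delta_e\neq 0$ and that $\sum 1/\delta_e=0$. It follows that every $w\in K$ has sum zero on the new edges, and so vanishes on $e_0$. This contradicts the hypothesis on the support.
\end{proof}

Over the open subset of $F^n$ where the space of stresses has the least dimension, the pairs $(v,\ell)$ with $\ell$ a stress of $v$ form a vector bundle. A \textbf{general pair} is a general point of this irreducible variety. Let $Y\subseteq\CC^E$ be the closure of its image under $(v,\ell)\mapsto\ell$. For a general pair write $K=K_\ell(G)$, let $V$ be the span of $v^1,\dots,v^n$, and let $M$ be the space of motions of $v$.

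\begin{Lemma} \label{Differentiate}
For a general pair the following hold.
\begin{enumerate}
\item $M\subseteq K^n$, and the tangent space to $Y$ at $\ell$ is the annihilator of $KV$.
\item Let $A,A'\subseteq\CC^E$ be subspaces fixed in advance. If $w\in A$ and $u\in A'$ satisfy $\langle w,A'\rangle_\ell=0$ and $\langle A,u\rangle_\ell=0$, then $wu\in KV$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The tangent space to the vector bundle consists of the $(\dot v,\delta)\in F^n\times\CC^E$ with
$$\langle\gamma,v^i\rangle_\delta+\langle\gamma,\dot v^i\rangle_\ell=0\qquad(\gamma\in Z,\ 1\leq i\leq n).$$
Every $\dot v$ occurs. For a motion $w$, take $\gamma=w^i$ and sum over $i$. This gives $\sum\langle w^i,\dot v^i\rangle_\ell=0$ for all $\dot v$, so $w\in K^n$. The functionals $\langle\ \cdot\ ,u\rangle_\ell$ on $Z$, for $u\in F$, are exactly those which vanish on $K$. So $\delta$ occurs if and only if it annihilates $KV$. By generic smoothness, these $\delta$ form the tangent space to $Y$.

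For (2), the pairing $\langle\ ,\ \rangle_\ell$ on $A\times A'$ has constant rank along $Y$ near $\ell$. So $w$ extends to a local section of its left kernel. Differentiating $\langle w,u\rangle_\ell=0$ along a tangent vector $\delta$, with $u$ fixed, gives $\langle w,u\rangle_\delta=-\langle\dot w,u\rangle_\ell=0$. Now use (1).
\end{proof}

We will apply (2) only to spaces determined by sets of edges and vertices. There are finitely many of these, so one general pair serves for all of them.

\begin{prop} \label{Key}
Let $G$ be a network whose general pair has all $\ell_e\neq 0$.
\begin{enumerate}
\item If $G$ is sparse, then $K=0$.
\item If $G-x$ is sparse for some terminal $x$ of degree at most two, then $\dim M\leq-\eps(H')$ for some $H'\subseteq E$.
\end{enumerate}
\end{prop}

\begin{proof}
If $K=0$ then $M=0$, and (2) holds with $H'=\emptyset$. So suppose that $K\neq 0$, under either hypothesis. Let $H$ be a connected component of the support of $K$. It has no loops, because potentials exist. Put
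$$K_H=K\cap Z(H),\qquad j=\dim K_H,\qquad M_H=M\cap K_H^n.$$
The restriction to $H$ of an element of $K$ is a cycle. Hence $M$ is the direct sum of the $M_H$. The map $w\mapsto\sum w^iv^i$ on $K_H^n$ has kernel $M_H$, so
\begin{equation} \label{Upper}
\dim K_HV=nj-\dim M_H.
\end{equation}
We will bound this dimension from below.

First we claim that
\begin{equation} \label{Local}
KV\cap\CC^H=K_HV.
\end{equation}
Indeed, if $w\in K^n$ and $\sum w^iv^i$ is supported on $H$, then $w-w|_H$ is a motion. So it lies in $K^n$, and $w|_H\in K_H^n$.

Next, the support of $K_H$ is all of $H$. To see this, let $A$ be the space of cycles on the support of $K$, and let $A'=F$. For $w\in K$ and $\gamma\in A$ we have $\langle\gamma,w|_H\rangle_\ell=\langle w,\gamma|_H\rangle_\ell=0$. By Lemma~\ref{Differentiate}(2) and (\ref{Local}), the square $w\cdot w|_H$ of $w|_H$ lies in $K_HV$. So $K_H$ is nonzero wherever $w|_H$ is.

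Let $B$ be the set of vertices at which $\varphi_w=0$ for all $w\in K_H$. It contains the terminals of $G$. Let $\Hb$ be the network formed by the edges with at least one endpoint outside $B$, with its vertices in $B$ as terminals. Since all $\ell_e\neq 0$, it contains $H$, and each of its edges at a terminal belongs to $H$. So $\Hb$ is connected, and its terminals lie on $H$ and have degree at least two. Let $\tau$ and $\sigma$ be the numbers in (\ref{Terminals}) for $\Hb$. We have $K_H\subseteq K_\ell(\Hb)$, and we claim that
\begin{equation} \label{BettiBound}
b(\Hb)\geq 2j-1.
\end{equation}
If $\Hb$ is sparse, this follows from Lemma~\ref{Half}. If not, we are in case (2), and $x$ is a terminal of $\Hb$ of degree two lying on a circuit. The elements of $K_H$ which vanish on the edges at $x$ then form a subspace of $K_\ell(\Hb-x)$ of dimension $j-1$, and Lemma~\ref{Half} gives $2(j-1)\leq b(\Hb)-1$.

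Now let $A=Z(H)$, and let $A'$ be the space of functions on $H$ balanced at all vertices outside $B$. Thus $\dim A'=b(H)+\tau-1$. The potentials show that $\langle K_H,A'\rangle_\ell=0$. Hence the space $L=\{u\in A':\langle A,u\rangle_\ell=0\}$ contains $K_H$ and has dimension at least $j+\tau-1$. By Lemma~\ref{Differentiate}(2) and (\ref{Local}), we have $K_HL\subseteq K_HV$. Using (\ref{Upper}), Lemma~\ref{Products}, (\ref{Terminals}) and (\ref{BettiBound}) in turn,
\begin{align*}
nj-\dim M_H\geq\dim K_HL&\geq 2j-2+\tau-\sigma\\
&=2j+1+(n-3)\,b(\Hb)+\eps(\Hb)\\
&\geq nj+(n-4)(j-1)+\eps(\Hb).
\end{align*}
Since $n\geq 4$ and $j\geq 1$, we conclude that $\dim M_H\leq-\eps(\Hb)$.

In particular $\Hb$ is not sparse. This is a contradiction in case (1). In case (2) it shows that $x$ is a vertex of $H$. So the support of $K$ has only one component, $M=M_H$, and we may take $H'=\Hb$.
\end{proof}

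\begin{prop} \label{NoStress}
Let $G$ be a network with $\eps(E)\leq\eps(H)$ for all $H\subseteq E$, including $H=\emptyset$. Then a general $v\in F^n$ has no nonzero stress.
\end{prop}

\begin{proof}
Consider counterexamples with the least number of edges and no isolated vertices. They are connected. We prove two facts about every such $G$.

\emph{(a) A nonzero stress of a general $v$ vanishes on no edge.} The network $G/e$ satisfies the hypothesis, since the excess of $H$ in $G/e$ is $\eps(H\cup\{e\})-\eps(\{e\})$. The spaces $F$ and $Z$ for $G$ surject onto those for $G/e$. So a nonzero stress vanishing on $e$ would make $G/e$ a smaller counterexample.

\emph{(b) For each terminal $x$, the graph $G-x$ is sparse.} Suppose not. Among the sets of edges of $G-x$ with the least excess choose a maximal one, $H^*$. It is nonempty. Let $H$ be one of its components. Then $H$ is a network satisfying the hypothesis, and by (a) our stress restricts to a nonzero stress of $v|_H$. To reach a contradiction, it is enough to show that $F$ surjects onto the corresponding space for $H$. This holds if each component $D$ of the graph $E\setminus H$ contains a terminal of $G$, because the imbalance at a vertex of $H$ can then be carried through $D$ to that terminal.

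Suppose that $D$ contains no terminal, so that $D$ lies in $G-x$. After contracting $H^*$, the edges of $D\setminus H^*$ form a nonempty connected graph. Each of its vertices, other than the image of $H$, comes from a set of inner vertices whose outgoing edges all lie in $D$, and so has degree at least three. By Lemma~\ref{Dense} this graph has excess at most $0$. That is, $\eps(H^*\cup D)\leq\eps(H^*)$, contrary to the choice of $H^*$. This proves (b).

Suppose that some terminal has degree at most two. By (a), (b) and Proposition~\ref{Key}, we have $\dim M\leq-\eps(H')\leq-\eps(E)$. Then (\ref{Index}) shows that there is no nonzero stress, a contradiction.

So every vertex has degree at least three. Suppose that $G$ has a cut with at most two edges. Each side contains a terminal, so each side is sparse by (b). But a side with $m$ vertices spans at least $(3m-2)/2$ edges, contradicting Lemma~\ref{Dense}. Thus $G$ is $3$-edge-connected, and it remains a network if any one vertex $x$ is declared to be the only terminal. This replaces $F$ by its subspace $Z$, so we still have a counterexample. By (b), $G-x$ is sparse for \emph{every} vertex $x$.

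Take $x$ of minimum degree $d\geq 3$, and let $m$ be the number of other vertices. Then $G-x$ has at least $d(m-1)/2$ edges, so Lemma~\ref{Dense} forces $m\leq 1$. A loop $e$ would give $\ell_ev_e=0$, contradicting (a). Hence $G$ consists of $d$ parallel edges. For two of them, oriented alike, we have $\ell_ev_e=\ell_{e'}v_{e'}$. But $v_e$ and $v_{e'}$ are linearly independent for general $v$, because $d\geq 3$. This again contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{OrdinaryExists} for $n\geq 4$]
Let $\Gamma$ be sparse with $g\geq 1$. Form $G$ by deleting the ends and making terminals of the vertices which carried them. This is a network: a set of $m$ inner vertices left by at most two edges would span at least $(3m-2)/2$ edges, contradicting Lemma~\ref{Dense}. Every element of $F$ extends to a flow on $\Gamma$.

Fix $e\in E$, and let $S$ be the union of $n$ disjoint cotrees avoiding $e$, as in Lemma~\ref{Cotrees}. Contract the forest $E\setminus S$. The resulting network has the same space of cycles as $G$, and its edge set $S$ is a disjoint union of $n$ cotrees. So $S$ has excess $0$ in it, and all subsets have nonnegative excess. By Proposition~\ref{NoStress}, for general $v\in F^n$ the $ng$ columns of (\ref{Closing}) indexed by $S$ are independent. It follows that $v$ has no nonzero motion, and that it has a stress with $\ell_e\neq 0$.

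Since $e$ was arbitrary, a general pair has all $\ell_e\neq 0$. By Proposition~\ref{Key} we have $K=0$, so $Y=\CC^E$ by Lemma~\ref{Differentiate}. Hence $\langle\ ,\ \rangle_\ell$ is nondegenerate on $Z$ for a general pair, and Lemma~\ref{OneExample} applies.
\end{proof}

Trivalence was not used here. For $n\geq 4$, Theorem~\ref{OrdinaryExists} holds equally for graphs with vertices of higher degree.

\section{Superabundant Curves and the Necessity of Sparsity} \label{Necessity}

We return to the periods of Section~\ref{Periods} to prove the following.

\begin{TheoremHyp}
There is a finite set of rational hyperplanes in $\RR^E$, depending only on $\Gamma$, with the following property. If $(\ell,v)$ is superabundant and realizable, and the slopes of its ends span $\RR^n$, then $\ell$ lies on one of these hyperplanes.
\end{TheoremHyp}

\begin{proof}
Call an exponent of a power series in $q$ \textbf{minimal} if it is minimal, in the coordinatewise order, among the exponents which occur. The series in a finite dimensional vector space have only finitely many minimal exponents altogether. Indeed, by Dickson's lemma, the set of all exponents occurring in the space has finitely many minimal elements $m_1,\dots,m_s$. A series which involves every $m_k$ has exactly these as its minimal exponents. Any other series lies in one of $s$ proper subspaces, and we use induction on the dimension.

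By bilinearity, the $\Phi_{\gamma,z}$ span a finite dimensional space. Our hyperplanes are $m\cdot\ell=m'\cdot\ell$, where $m\neq m'$ run over the minimal exponents of series in this space. If $\ell>0$ lies on none of them, then each nonzero series in the space has a unique term of lowest order along any arc of order $\ell$. So it does not vanish along that arc.

Suppose that $(\ell,v)$ is realizable, that its ends span $\RR^n$, and that $\ell$ lies on none of the hyperplanes. Let $w$ be an integer motion. We must show that $w=0$. Since $\sum w^iv^i=0$, the monomials in (\ref{Expansion}) cancel, and
$$\prod_i\Pi(w^i,v^i)=c\,\exp\Phi,\qquad\text{where }\Phi=\sum_i\Phi_{w^i,v^i}.$$
By Proposition~\ref{ArcCriterion}, the left side is $1$ along an arc of order $\ell$. As $\Phi(0)=0$, the series $\Phi$ vanishes along this arc, and hence identically. So $\prod_i\Pi(w^i,v^i)$ is constant on all of $\Delta^*$.

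Fix $q\in\Delta^*$ and move one marked point $p_j$ to a nearby point $p$, keeping the curve and the other marked points fixed. The result is again a member of our family. By the reciprocity law between differentials of the first and third kinds, $\Pi(\gamma,z)$ is multiplied by $\exp(\pm z_j\int_{p_j}^p\eta_\gamma)$. Here $z_j$ is the value of $z$ on the $j$-th end, and the sign is universal. Put $\gamma_j=\sum_i a_j^iw^i$. We conclude that $\int_{p_j}^p\eta_{\gamma_j}=0$ for all $p$ near $p_j$, so $\gamma_j=0$. This holds for every $j$, and the $a_j$ span $\RR^n$, so $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
If $\Gamma$ is sparse, combine Theorem~\ref{OrdinaryExists} with Corollary~\ref{OrdinaryLifts}. If not, every curve with graph $\Gamma$ is superabundant. Take as test polynomial the product of $\det(a_1,\dots,a_n)$ with the equations of the hyperplanes in Theorem~\ref{Hyperplanes}. It is nonzero because $N\geq n+1$.
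\end{proof}

\begin{cor} \label{SpaceCurves}
A generic zero tension curve in $\RR^3$ with at least four ends is realizable if and only if none of its circuits lies in a plane.
\end{cor}

\begin{proof}
A planar circuit gives a nonzero motion. So if $\Gamma$ is sparse, a generic curve is realizable and has no planar circuit. If $\Gamma$ is not sparse, a generic curve is not realizable. In this case (\ref{CutCount}) gives a connected induced subgraph $H$ which contains a circuit and is left by at most three edges. Their outward slopes sum to zero, so some nonzero real linear form kills them. Applying this form to $v|_H$ gives a real cycle $z$ with $\langle z,z\rangle_\ell=0$. So $z=0$, and $\iota(H)$ lies in a plane.
\end{proof}

\begin{ex}
Join two vertices by three paths with $3$, $3$ and $2$ edges, and attach an end at each of the five intermediate vertices. In $\RR^4$, each circuit of a generic curve with this graph spans the whole space. This follows from the limiting argument of Lemma~\ref{Skew}, since each circuit is joined to the five leaves by disjoint paths. So the conditions from genus one are vacuous. But the graph has $8=4\cdot 2$ bounded edges, so a generic curve is not realizable. With one more end on the short path the graph becomes $4$-sparse, and a generic curve is realizable.
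\end{ex}

\section{Smooth Tropical Curves} \label{Smooth}

\begin{proof}[Proof of Theorem~\ref{SmoothExists}]
Let $\Omega$ be the set of $n$-tuples of real flows which have no nonzero motion, and which have a positive stress placing any two edges without a common vertex on skew lines. It is nonempty by Theorem~\ref{OrdinaryExists} and Lemma~\ref{Skew}. It is open, because the space of stresses varies continuously where (\ref{Closing}) has full rank. It is also invariant under scaling each $v^i$ separately. So it contains a product $\Omega_1\times\dots\times\Omega_n$ of nonempty open cones.

At a trivalent vertex $x$, the outward values of an integer flow lie in the lattice $\Lambda_x\cong\ZZ^2$ of triples with sum zero. It suffices to find integer flows $v^i\in\Omega_i$ which generate every $\Lambda_x$. For then the slopes at each vertex are as required, and adjacent edges are not parallel. A suitable positive rational stress gives a smooth ordinary curve, which is realizable by Corollary~\ref{OrdinaryLifts}.

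The graph obtained by identifying all leaves of $\Gamma$ has no bridge, by (\ref{CutCount}). Jaeger's theorem \cite{Ja} says that the edges of a bridgeless graph are covered by three subgraphs with all degrees even. Orienting these gives flows $u^1,u^2,u^3$ with values in $\{0,\pm1\}$. At each $x$, two of them are nonproportional rearrangements of $(1,-1,0)$, and so generate $\Lambda_x$.

Call a prime large if it exceeds the number of vertices, and small otherwise. We choose integer flows $v^i\in\Omega_i$ for $i=1,2,3$ in turn, so that
\begin{itemize}
\item[(i)] $v^i\equiv u^i$ modulo every small prime;
\item[(ii)] in each $\Lambda_x\otimes\QQ$, the image of $v^1$ is nonzero and that of $v^2$ is independent of it;
\item[(iii)] for every large prime $p$ and every $x$, the flows $v^1,\dots,v^i$ span a subspace of $\Lambda_x/p\Lambda_x$ of dimension at least $i-1$.
\end{itemize}
By (ii) for the earlier choices, condition (iii) restricts $v^i$ at only finitely many primes. At each of these, it asks $v^i$ to avoid fewer than $p$ proper subspaces modulo $p$, which is possible. An open cone contains points of any residue class outside any finite union of proper subspaces, so the choices can be made. Now $v^1,v^2,v^3$ generate each $\Lambda_x$ modulo every prime, and hence generate it. The remaining $v^i$ may be any integer points of their cones.
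\end{proof}

\begin{ex}
Let $g\geq 1$. The inequality $\eps(E)>0$ shows that a sparse graph has at least $(n-3)g+4$ ends, and this bound is attained. A ladder with $g+1$ rungs and an end at each corner is $3$-sparse. Attach $n-3$ further ends along each of $g$ rungs. These rungs form a cotree, so any $H$ contains at least $b(H)$ of them, and the new graph is $n$-sparse. Thus, for every $g$, there is a curve of genus $g$ in $(\KK^*)^n$ with smooth ordinary tropicalization and exactly $(n-3)g+4$ punctures. In $(\KK^*)^3$, four punctures suffice in every genus.
\end{ex}

\end{document}
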